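\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Mac}{\mathrm{Mac}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bff}{\mathbf{f}}
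\newcommand{\bm}{\mathbf{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\pair}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Local newforms for $\U_{2n}$ via Hecke algebras]
{Local newforms for generic representations of unramified even unitary groups: \\ A proof via spherical Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\begin{document}

\begin{abstract}
We give a short proof of Atobe's theorem on local newforms for tempered representations of unramified even unitary groups,
and obtain a dimension formula at every even level.
The proof combines one local functional equation with Macdonald's formula.
It uses neither the Gan--Gross--Prasad conjecture, nor theta lifts, nor newforms for odd unitary groups.
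\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The newform theory of Atkin--Lehner \cite{AL} has a local counterpart,
due to Casselman \cite{C1} for $\GL_2$ and to Jacquet--Piatetski-Shapiro--Shalika \cite{JPSS,J} for $\GL_n$.
Among classical groups of small rank,
$\mathrm{PGSp}_4$ was treated by Roberts--Schmidt \cite{RS} and $\U(1,1)$ by Lansky--Raghuram \cite{LR}.
In arbitrary rank,
\begin{itemize}
\item
$\SO_{2n+1}$ has been studied by Tsai \cite{Ts} and Cheng \cite{Ch2};
\item
$\U_{2n+1}$ was settled by Atobe--Oi--Yasuda \cite{AOY} and Cheng \cite{Ch1}; and
\item
$\U_{2n}$ was treated by Atobe \cite{At}, and with other compact subgroups by Dang \cite{D}.
\end{itemize}
Our purpose is to give a simpler proof of the main theorem of \cite{At}.
\vskip 10pt

We first recall that theorem.
Let $E/F$ be the unramified quadratic extension of a $p$-adic field with $p>2$,
and let $\psi$ be a character of $F$ of conductor $\oo_F$.
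For $n \geq 1$, let $\U_{2n} \subset \GL_{2n}(E)$ be the quasi-split unitary group defined in Section \ref{sec.gp}.
Put $K_0 = \U_{2n} \cap \GL_{2n}(\oo_E)$ and
\begin{equation}\label{K2m}
K_{2m} =
\bordermatrix{
&1&2n-2&1 \cr
1&1+\pp_E^m&\oo_E&\oo_E\cr
2n-2&\pp_E^m&\oo_E&\oo_E\cr
1&\pp_E^{2m}&\pp_E^m&1+\pp_E^m
} \cap \U_{2n}
\qquad (m \geq 1).
\end{equation}
Let $Z \cong F$ be the root subgroup in the upper right corner.
The \emph{Fourier--Jacobi module} $\pi_\psi$ of a representation $\pi$ is its space of $(Z,\psi)$-coinvariants,
and $\pi_\psi^{K_{2m}}$ stands for the image of $\pi^{K_{2m}}$ in $\pi_\psi$.

\begin{thm}[{\cite[Theorem 1.1]{At}}]\label{main}
Let $\pi$ be an irreducible tempered representation of $\U_{2n}$.
Write $\omega_\pi$ for its central character and $c(\phi_\pi)$ for the conductor of its $L$-parameter.
\begin{enumerate}
\item
The representation $\pi$ is $\psi_E$-generic if and only if $\pi_\psi^{K_{2m}} \neq 0$ for some $m \geq 0$.
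\item
For $\psi_E$-generic $\pi$, the space $\pi_\psi^{K_{2m}}$ vanishes when $2m < c(\phi_\pi)$,
and has dimension at most one when $2m \in \{c(\phi_\pi), c(\phi_\pi)+1\}$.
\item
In the latter case, it is nonzero provided that $\omega_\pi$ is trivial on $E^1 \cap (1+\pp_E^m)$.
\end{enumerate}
\end{thm}

We shall in fact compute $\dim \pi_\psi^{K_{2m}}$ for every $m$; see Theorem \ref{even}.
\vskip 10pt

In \cite{At}, each part has its own method.
Part (1) comes from local periods and the local Gan--Gross--Prasad conjecture.
Part (2) comes from the same tools together with the Rankin--Selberg integrals for $\U_{2n} \times \GL_{n-1}(E)$.
For part (3), one lifts $\pi$ to $\U_{2n+1}$ by the theta correspondence
and invokes Prasad's conjecture, a generation theorem of Waldspurger,
the newforms of \cite{AOY} (which rest on an endoscopic fundamental lemma) and their Whittaker values \cite{Ch1}.
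One then returns to $\U_{2n}$ through a comparison of two models of a Weil representation.

Of these inputs we keep only the Rankin--Selberg functional equation, now for $\U_{2n} \times \GL_n(E)$ (Theorem \ref{RS}).
Everything else that we quote is classical theory of $p$-adic groups.
\vskip 10pt

The idea is to treat all levels at once.
Let $\omega$ be the Weil representation of $\U_{2n}$ itself, and put
\[
V = (\pi \otimes \omega)^{K_0}.
\]
Unlike $\pi^{K_{2m}}$, this is a module over the spherical Hecke algebra $\HH$ of $\U_{2n}$.
The normalized Rankin--Selberg integral is an $\HH$-linear map $\Psi \colon V \to \C[X_1^{\pm1},\dots,X_n^{\pm1}]$.
The proof consists of two statements.
\begin{itemize}
\item
If $\omega_\pi$ is trivial on $E^1 \cap (1+\pp_E^m)$, then $\pi_\psi^{K_{2m}}$ is the $m$-th graded piece of $\Psi(V)$,
filtered by the order of the pole along $X_n=0$ (Section \ref{sec.lattice} and \eqref{graded}).
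\item
The module $\Psi(V)$ is generated by one explicit Laurent polynomial $D$,
whose pole has order $\lceil c(\phi_\pi)/2 \rceil$ (Propositions \ref{upper} and \ref{lower}).
\end{itemize}
Both inclusions between $\Psi(V)$ and $\HH D$ follow from Macdonald's formula.
In particular, the existence of newforms comes down to the coprimality of the polynomials
$L(s,\phi_\pi)^{-1}$ and $L(1-s,\phi_\pi)^{-1}$, which holds because $\pi$ is tempered.
\vskip 10pt

Several ingredients are borrowed.
Regarding Rankin--Selberg integrals as series in the Satake parameters is the method of \cite{JPSS},
and describing oldforms through Hecke algebras goes back to Reeder \cite{Re}; see also \cite{Ch1}.
The mirabolic filtration was applied to newforms in \cite{RS,Ts}.
Our use of the Plancherel formula is a spherical version of the argument of Gan--Savin \cite[Lemma 12.5]{GS} employed in \cite{AOY,At}.
The link between $K_{2m}$ and a lattice model was found in \cite[Section 5.3]{At}, for the dual pair $(\U_{2n+1},\U_{2n})$.
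Finally, the proof of Proposition \ref{upper} adapts the classical computation of a different,
and is related to Kato's criterion \cite{Ka} for a spherical vector to be cyclic.
\vskip 10pt

Section \ref{sec.statement} fixes the setting and states the dimension formula, Theorem \ref{even}.
Its three parts are proven in Sections \ref{sec.FJ}, \ref{sec.unique} and \ref{sec.existence}, in this order.

\subsection*{Notation}
We write $\oo = \oo_E$ and $\pp = \pp_E$ for the integers of $E$ and their maximal ideal, and similarly $\oo_F$ and $\pp_F$.
Let $\varpi$ be a uniformizer of $F$, let $q = |\oo_F/\pp_F|$, and normalize the absolute value of $E$ by $|\varpi| = q^{-2}$.
The group of elements of norm one is $E^1$.
Put $\psi_E(a) = \psi((a+\overline{a})/2)$, and let $\chi$ be the unramified character of $E^\times$ with $\chi(\varpi) = -1$.
We abbreviate $\GL_r(E)$ to $\GL_r$, and denote its upper unitriangular subgroup by $N_r$.

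Representations are smooth and complex, and $\ind$ is compact induction.
For a compact group $C$, the projector onto the $C$-fixed vectors is $\av_C$.

\section{Statement of the main theorem}\label{sec.statement}

\subsection{Unitary groups}\label{sec.gp}
Name the standard basis of $W = E^{2n}$ as $e_1,\dots,e_n,e_{-n},\dots,e_{-1}$.
Equip $W$ with the skew-hermitian form, linear in the first variable,
such that $\pair{e_i,e_{-i}} = 1$ for $i>0$ and $\pair{e_i,e_j} = 0$ for $j \neq -i$.
Its isometry group is $G = \U_{2n}$.
Put $\Gamma = \oo^{2n}$ and $K = K_0$, and let $B = TN$ be the upper triangular Borel subgroup.

Let $Y$ and $Y^*$ be the spans of the $e_i$ with $i>0$ and with $i<0$, respectively.
The stabilizer of $Y$ is the Siegel parabolic subgroup $Q = \bm(\GL_n)U$, where $\bm(a)$ acts on $Y$ by $a$ and preserves $Y^*$.
The elements of $U$ fix $Y$ pointwise and send $e_{-j}$ to $e_{-j}+\sum_i b_{ij}e_i$, with $(b_{ij})$ hermitian.

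For $\lambda \in \Z^n$, put $|\lambda| = \sum_i \lambda_i$ and $\varpi^\lambda = \diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_n})$.
We identify $\varpi^\lambda$ with $\bm(\varpi^\lambda)$, and call $\lambda$ \emph{dominant} if $\lambda_1 \geq \dots \geq \lambda_n \geq 0$.
The modulus character is
\[
\delta_B(\varpi^\lambda) = q^{-2\sum_i (2n+1-2i)\lambda_i}.
\]

\subsection{Representations of unitary groups}
Throughout, $\pi$ is an irreducible tempered representation of $G$.
It is unitary, and each of its matrix coefficients satisfies, for some $d$,
\begin{equation}\label{tempered}
|(\pi(\varpi^\lambda)x,x')| \ll \delta_B^{1/2}(\varpi^\lambda)(1+|\lambda|)^d
\qquad (\lambda \text{ dominant});
\end{equation}
see \cite[II.1, III.2]{Wal}.
The character $u \mapsto \psi_E(\sum_{i=1}^n u_{i,i+1})$ of $N$ is again written $\psi_E$, and so is the analogous character of $N_r$.
Up to a scalar, $\pi$ has at most one nonzero $(N,\psi_E)$-equivariant functional $\ell$.
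If there is one, then $\pi$ is \emph{$\psi_E$-generic}, or simply \emph{generic}.

Let $\phi_\pi$ be the $2n$-dimensional $L$-parameter of $\pi$ \cite{Mok}.
Its conductor $c = c(\phi_\pi)$ is characterized by $\ep(s,\phi_\pi,\psi_E) \in \C^\times q^{-2cs}$.
Define a polynomial $P_\pi$ by $L(s,\phi_\pi \otimes \chi) = P_\pi(q^{1-2s})^{-1}$.
Temperedness gives
\begin{equation}\label{roots}
P_\pi(X) = \prod_j (1-\alpha_jX), \qquad 0 < |\alpha_j| \leq q^{-1}.
\end{equation}
As $\phi_\pi$ is conjugate self-dual, it has the same $L$-factor as its dual. Hence
\begin{equation}\label{gamma}
\gamma(s,\phi_\pi \otimes \chi,\psi_E) = (\text{constant}) \cdot X^c\frac{P_\pi(X)}{P_\pi(X^{-1})},
\qquad X = q^{1-2s}.
\end{equation}

\subsection{Jacobi group and compact subgroups}
Put $e = e_n$ and $f = e_{-n}$, and let $W'$ be the orthogonal complement of $Ee \oplus Ef$.
From now on we conjugate $Z$ and $K_{2m}$ by the permutation matrix in $\bm(\GL_n)$ exchanging $e_1$ and $e_n$.
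This does not affect $\dim \pi_\psi^{K_{2m}}$.
Thus the blocks in \eqref{K2m} now refer to $W = Ee \oplus W' \oplus Ef$.

Let $G' = \U(W')$.
A prime will indicate the object attached to $G'$, as in $K'$, $B'$, $U'$, $Y'$.
For $w \in W'$ and $b \in F$, define $\bv(w;b) \in G$ by
\[
e \mapsto e, \qquad
w' \mapsto w' - \pair{w',w}e \quad (w' \in W'), \qquad
f \mapsto f + w + (b-\tfrac12\pair{w,w})e.
\]
These elements form a Heisenberg group $H$, with
\[
\bv(w;b)\bv(w';b') = \bv(w+w';\, b+b'+\tfrac12\tr_{E/F}\pair{w,w'}).
\]
Its center $Z$ consists of the $\bz(b) = \bv(0;b)$.
The \emph{Jacobi group} $H \rtimes G'$ acts on $\pi_\psi$, and every $K_{2m}$ contains $K'$ and $K^H = H \cap K$.
For $t \in F^\times$, put $\bd(t) = \varpi^0 \cdot \bm(\diag(1,\dots,1,t))$, so that $\bd(t)\bz(b)\bd(t)^{-1} = \bz(t^2b)$.

Call $m \geq 0$ \emph{admissible} if $\omega_\pi$ is trivial on $E^1 \cap (1+\pp^m)$.
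This central subgroup lies in $K_{2m}$, so $\pi^{K_{2m}} = 0$ for all other $m$.
Set $m_\pi = \lceil c/2 \rceil$ and
\[
d_\pi(m) = \binom{m-m_\pi+n-1}{n-1} \quad (m \geq m_\pi),
\qquad d_\pi(m) = 0 \quad (m < m_\pi).
\]

\begin{thm}\label{even}
Let $m \geq 0$.
\begin{enumerate}
\item
If $\pi$ is not generic, then $\pi_\psi^{K_{2m}} = 0$.
\item
If $\pi$ is generic, then $\dim \pi_\psi^{K_{2m}} \leq d_\pi(m)$.
\item
If $\pi$ is generic and $m$ is admissible, then $\dim \pi_\psi^{K_{2m}} = d_\pi(m)$.
\end{enumerate}
\end{thm}

This contains Theorem \ref{main}, because $d_\pi(m_\pi) = 1$ and all large $m$ are admissible.

\section{Fourier--Jacobi modules}\label{sec.FJ}
Here we show that $\pi_\psi^{K_{2m}}$ is detected by Whittaker functions, which gives Theorem \ref{even} (1).
The first two subsections collect standard facts.

\subsection{Hecke algebras}
Let $L$ be one of $G$, $G'$, $\GL_r$, and let $r$ be its split rank.
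Denote by $K_L$ its standard maximal compact subgroup and by $B_L = T_LN_L$ its standard Borel subgroup.
For a representation $\Sigma$ of $L$, let $J(\Sigma)$ be the space of $(T_L \cap K_L)$-fixed vectors in $\Sigma_{N_L}$.
It is a module over $R_r = \C[X_1^{\pm1},\dots,X_r^{\pm1}]$, where $X^{-\lambda}$ acts as $\delta_{B_L}^{-1/2}(\varpi^\lambda)\varpi^\lambda$.

The Satake isomorphism identifies the spherical Hecke algebra $\HH_L$ with the Weyl invariants in $R_r$,
in such a way that $\Sigma^{K_L} \to J(\Sigma)$ is $\HH_L$-linear.
Every nonzero element of $R_r$ divides a nonzero element of $\HH_L$, namely the product of its conjugates.
So torsion over $R_r$ is the same as torsion over $\HH_L$.

For $L = G$ we write $R = R_n$, $\HH = \HH_G$ and $\FF = \Frac(\HH)$.
The Weyl group is $\WW = S_n \ltimes \{\pm1\}^n$,
and $\HH$ is the polynomial ring in the elementary symmetric functions $h_1,\dots,h_n$ of the $X_i+X_i^{-1}$.
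We need three facts.

\begin{itemize}
\item[(H1)]
Let $I \subset K_L$ be the standard Iwahori subgroup.
The map $\Sigma^I \to J(\Sigma)$ is bijective \cite[Theorem 7.9]{BK}, so we may regard $\Sigma^{K_L}$ as a subspace of $J(\Sigma)$.
Under this bijection $\HH_L$ acts as the center of the Iwahori--Hecke algebra,
and that algebra becomes simple over $\Frac(\HH_L)$ \cite[Sections 3, 5]{Lu}.
Consequently the projection
\[
\beta \colon J(\Sigma) \cong \Sigma^I \xrightarrow{\av_{K_L}} \Sigma^{K_L}
\]
is $\HH_L$-linear, and $J(\Sigma)$ is torsion whenever $\Sigma^{K_L}$ is.

\item[(H2)]
(Macdonald's formula \cite{Mac1}, \cite[Theorem 4.2]{C2}.) Put
\begin{gather*}
A = \prod_i (1-q^{-1}X_i)\prod_{i<j}(1-q^{-2}X_iX_j), \qquad
\Delta = \prod_i (1-X_i)\prod_{i<j}(1-X_iX_j), \\
\bc = \prod_{i<j}\frac{1-q^{-2}X_i/X_j}{1-X_i/X_j}, \qquad
\Mac(\varphi) = C_0\sum_{\sigma \in \WW} \sigma\Big(\frac{\bc A}{\Delta}\varphi\Big),
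\end{gather*}
where the constant $C_0>0$ makes $\Mac(1) = 1$.
For $L = G$, $v \in \Sigma^K$ and dominant $\lambda$, we have
$\delta_B^{-1/2}(\varpi^\lambda)\av_K(\varpi^\lambda v) = \Mac(X^{-\lambda})v$.
Moreover, $\sum_{\sigma \in S_n}\sigma(\bc)$ is a positive constant \cite[III (1.4)]{Mac2}.

\item[(H3)]
The spherical Plancherel measure of $G'$ is absolutely continuous on the unitary torus \cite[Chapter V]{Mac1}.
A nonzero Laurent polynomial is nonzero almost everywhere there,
so $L^2(K' \bs G'/K')$ is a torsion-free $\HH_{G'}$-module.
\end{itemize}

We also use the following remark.
Let $C \subset K$ be $I$ or a principal congruence subgroup, let $v$ be fixed by $C$, and let $\lambda$ be dominant.
Then $\varpi^\lambda v$ is fixed by the lower triangular part of $C$, so the Iwahori factorization gives
\begin{equation}\label{iwahori}
\av_C(\varpi^\lambda v) = \av_{C \cap N}(\varpi^\lambda v).
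\end{equation}

\subsection{Weil representation}
Let $\omega_\epsilon$, for $\epsilon = \pm1$, be the Weil representation attached to $\psi^\epsilon$ and $\chi$ \cite{MVW,Ku}.
It consists of unitary operators $\omega_\epsilon(g)$ $(g \in G)$ and $\omega_\epsilon(w)$ $(w \in W)$ on the Schwartz space $\Sc(Y^*)$, with
\[
\omega_\epsilon(w)\omega_\epsilon(w') = \psi_E(\epsilon\pair{w,w'})\omega_\epsilon(w+w'), \qquad
\omega_\epsilon(g)\omega_\epsilon(w) = \omega_\epsilon(gw)\omega_\epsilon(g).
\]
For $\xi,\eta \in Y^*$, $y \in Y$, $u \in U$ and $a \in \GL_n$, we have
\begin{align*}
\omega_\epsilon(\eta)\phi(\xi) &= \phi(\xi-\eta), \\
\omega_\epsilon(y)\phi(\xi) &= \psi_E(2\epsilon\pair{y,\xi})\phi(\xi), \\
\omega_\epsilon(u)\phi(\xi) &= \psi_E(\epsilon\pair{u\xi,\xi})\phi(\xi), \\
\omega_\epsilon(\bm(a))\phi(\xi) &= \chi(\det a)|\det a|^{1/2}\phi(\bm(a)^{-1}\xi).
\end{align*}
The characteristic function $\phi_0$ of $Y^* \cap \Gamma$ spans the $\omega_\epsilon(\Gamma)$-fixed vectors, and it is fixed by $K$.

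Let $\omega'$ be the same object for $W'$ and $\epsilon = 1$, viewed as a representation of $H \rtimes G'$.
By the Stone--von Neumann theorem \cite[Chapitre 2, I.8]{MVW},
\begin{equation}\label{SvN}
\pi_\psi \cong \omega' \otimes \rho
\end{equation}
for a smooth representation $\rho$ of $G'$, on which $H$ acts trivially.

\subsection{Mirabolic subgroup}
Let $\MM$ be the space of $(U,\psi_E)$-coinvariants of $\pi$; note that $\psi_E(u) = \psi(\pair{uf,f})$ for $u \in U$.
The mirabolic subgroup $P_n \subset \GL_n$ is the stabilizer of $f$, and it acts on $\MM$.
It contains $\GL_{n-1}$.

Call a representation $\Sigma$ of $\GL_r$ \emph{small} if $\Sigma^{\GL_r(\oo)}$ is a torsion $\HH_{\GL_r}$-module.
This property is preserved by extensions and by unramified twists.

\begin{lem}\label{BZ}
There is a $P_n$-submodule $\MM_0 \subset \MM$ with the following properties.
\begin{enumerate}
\item
If $\pi$ is not generic, then $\MM_0 = 0$.
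Otherwise $x \mapsto [a \mapsto \ell(ax)]$ maps $\MM_0$ isomorphically onto $\ind_{N_n}^{P_n}\psi_E$.
\item
The representations $(\MM/\MM_0)|_{\GL_{n-1}}$, $\ind_{P_n}^{\GL_n}(\MM/\MM_0)$ and $\pi_U$ are small.
\end{enumerate}
\end{lem}
\begin{proof}
For $k \leq r$, let $P_{k,r} \subset \GL_r$ consist of the matrices
$\left(\begin{smallmatrix} a & * \\ 0 & u \end{smallmatrix}\right)$ with $a \in \GL_k$ and $u \in N_{r-k}$.
By \cite[3.2--3.5]{BZ}, $\MM$ has a filtration whose bottom step $\MM_0$ satisfies (1), and whose other graded pieces are
\[
\ind_{P_{k,n}}^{P_n}(\tau_k \otimes \psi_E) \qquad (1 \leq k \leq n-1).
\]
Up to an unramified twist, $\tau_k$ is the space of coinvariants of $\MM$ for the unipotent radical of $P_{k,n}$ and the character $\psi_E(u)$.
It is therefore a quotient of the Jacquet module of $\pi$ for the Levi subgroup $\GL_k \times \U_{2n-2k}$.
That Jacquet module has finite length, so a nonzero polynomial in the scalar matrix $\varpi \in \GL_k$ kills $\tau_k$.
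The same holds for $\tau_n = \pi_U$.

Since $P_n = P_{k,n}\GL_{n-1}$ for $k<n$, each representation in (2) is a finite extension of representations
$\ind_{P_{k,r}}^{\GL_r}(\tau_k \otimes \psi_E)$ with $1 \leq k \leq r$ and $r \in \{n-1,n\}$.
Such a representation is parabolically induced from a twist of $\tau_k \boxtimes \ind_{N_{r-k}}^{\GL_{r-k}}\psi_E$.
Its spherical vectors are those of the inducing representation,
with $\HH_{\GL_r}$ acting through its inclusion in $\HH_{\GL_k} \otimes \HH_{\GL_{r-k}}$.
They are killed by a nonzero polynomial in $X_1 \cdots X_k$, and hence by the product of its $S_r$-conjugates.
\end{proof}

\subsection{Proof of Theorem \ref{even} (1)}
For $m \geq 1$, let $\pi^{(m)}$ be the space of $x \in \pi$ such that
\[
\pi(\bd(t))x = x \quad (t \in 1+\pp_F^m), \qquad
\pi(\bz(b))x = \psi(b)x \quad (b \in \pp_F^{-m}).
\]
Put $S_m = \{k \in K \;|\; kf \in f+\varpi^m\Gamma\}$ and $\theta_m(k) = \psi_E(\varpi^{-2m}\pair{kf,f})$.

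\begin{lem}\label{lift}
Let $m \geq 1$.
\begin{enumerate}
\item
The map $\pi^{(m)} \to \pi_\psi$ is injective.
\item
The function $\theta_m$ is a character of $S_m$.
If $\pi^{S_m,\theta_m}$ denotes its eigenspace, there are isomorphisms
\[
\pi^{S_m,\theta_m} \xrightarrow{\ \pi(\bd(\varpi^{-m}))\ } \pi^{(m)} \cap \pi^{K_{2m}} \longrightarrow \pi_\psi^{K_{2m}}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $x \in \pi^{(m)}$ have image $0$ in $\pi_\psi$, and put $\psi_a(b) = \psi(ab)$ for $a \in F$.
If $a \notin 1+\pp_F^m$, then $\psi_a \neq \psi$ on $\pp_F^{-m}$, so $x$ has image $0$ in $\pi_{\psi_a}$.
Otherwise $a = t^2$ with $t \in 1+\pp_F^m$.
Then $\pi(\bd(t))$ fixes $x$ and induces $\pi_{\psi_a} \cong \pi_\psi$, so the image is again $0$.
A smooth representation of $F$ embeds in the product of all its twisted coinvariants.
Hence $x = 0$, which is (1).

For $k,k' \in S_m$, we have
\begin{align*}
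\pair{kk'f,f} - \pair{kf,f} - \pair{k'f,f} &= \pair{k'f-f,k^{-1}f-f} \in \pp^{2m}, \\
\overline{\pair{kf,f}} - \pair{kf,f} &= \pair{kf-f,kf-f} \in \pp^{2m}.
\end{align*}
So $k \mapsto \pair{kf,f}$ defines a homomorphism $S_m \to \pp_F^m/\pp_F^{2m}$, which sends $\bz(b)$ to $b$.
Its kernel is $\bd(\varpi^m)K_{2m}\bd(\varpi^{-m})$.
Indeed, the two groups impose the same conditions on the last column,
and the conditions on the first row follow from $\pair{kw,f} = \pair{w,k^{-1}f}$.

Thus conjugation by $\bd(\varpi^{-m})$ carries $S_m$ onto $\bz(\pp_F^{-m})K_{2m}$, and $\theta_m$ to the character $\bz(b)k \mapsto \psi(b)$.
This gives the first isomorphism.
On $\pi^{K_{2m}}$, the projector onto this character is the average of $\psi(-b)\pi(\bz(b))$ over $b \in \pp_F^{-m}$.
It does not change images in $\pi_\psi$, so the second map is surjective.
It is injective by (1).
\end{proof}

The next proposition includes Theorem \ref{even} (1).

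\begin{prop}\label{detect}
Let $m \geq 0$, and let $x \in \pi^{K_{2m}}$ have nonzero image in $\pi_\psi$.
Then $\pi$ is generic, and $\ell(\pi(\varpi^{(\lambda,0)})x) \neq 0$ for some $\lambda \in \Z^{n-1}$.
\end{prop}
\begin{proof}
The assertion depends only on the image of $x$ in $\pi_\psi$, and $K_0 \supset K_2$.
So by Lemma \ref{lift} we may assume that $m \geq 1$ and $x \in \pi^{(m)}$.
Under \eqref{SvN}, the image of $x$ is $\phi_0' \otimes x'$ with $x' \in \rho^{K'}$.

We first show that $x'$ is not a torsion element over $\HH_{G'}$.
By Lemma \ref{lift} (1), the linear form $(\cdot,x)$ on $\pi^{(m)}$ is the pullback of some linear form $l$ on $\pi_\psi$.
For $g \in G'$, put
\[
\Phi(g) = l(\phi_0' \otimes \rho(g)x'), \qquad \kappa(g) = (\omega'(g)\phi_0',\phi_0'),
\]
where $(\phi_0',\phi_0') = 1$.
The vector $\av_{K^H}\pi(g)x$ lies in $\pi^{(m)}$, and its image in $\pi_\psi$ is $\kappa(g)\phi_0' \otimes \rho(g)x'$.
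Applying $l$ gives
\[
\kappa(g)\Phi(g) = (\pi(g)x,x).
\]
Now $\kappa$ is bi-$K'$-invariant, with $|\kappa(\varpi^\lambda)| = q^{-|\lambda|}$ for dominant $\lambda \in \Z^{n-1}$.
So $\Phi$ is bi-$K'$-invariant.
Since $\delta_B(\varpi^{(\lambda,0)}) = q^{-4|\lambda|}\delta_{B'}(\varpi^\lambda)$, the bound \eqref{tempered} yields
\[
|\Phi(\varpi^\lambda)| \ll q^{-|\lambda|}\delta_{B'}^{1/2}(\varpi^\lambda)(1+|\lambda|)^d.
\]
The volume of $K'\varpi^\lambda K'$ is $O(\delta_{B'}^{-1}(\varpi^\lambda))$, so $\Phi \in L^2(K' \bs G'/K')$.
Also $\Phi(1) = (x,x) \neq 0$.
A Hecke operator killing $x'$ kills $\Phi$ under right translation, and is therefore zero by (H3).

Now suppose that the conclusion fails.
The group $U$ is generated by $U'$ and the $\bv(y;b)$ with $y \in Y'$ and $b \in F$.
The $Y'$-coinvariants of $\omega'$ form a line, given by evaluation at $0$, on which $U'$ acts trivially.
Hence $\MM|_{\GL_{n-1}}$ is an unramified twist of $\rho_{U'}$,
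and the image $\overline{x} \in \MM$ of $x$ corresponds to the image of $x'$.

By Lemma \ref{BZ} (2), $h\overline{x} \in \MM_0$ for some nonzero $h \in \HH_{\GL_{n-1}}$.
If $\pi$ is not generic, then $h\overline{x} = 0$.
If $\pi$ is generic, our assumption and the Iwasawa decomposition show that $\ell(a\overline{x}) = 0$ for all $a \in P_n$.
The same then holds for $h\overline{x}$, and again $h\overline{x} = 0$ by Lemma \ref{BZ} (1).
So the image of $x'$ in $J(\rho)$ is torsion.
By (H1), so is $x'$, a contradiction.
\end{proof}

\section{Uniqueness}\label{sec.unique}
From now on $\pi$ is generic. Put
\[
\omega = \omega_{-1}, \qquad \Pi = \pi \otimes \omega, \qquad V = \Pi^K, \qquad
\Lambda(x \otimes \phi) = \ell(x)\phi(f).
\]
The functional $\Lambda$ on $\Pi$ is $U$-invariant, and it transforms under $\bm(N_n)$ by $\psi_E$.
For $v \in \Pi$ and $\lambda \in \Z^n$, put $a_\lambda(v) = \Lambda(\Pi(\varpi^\lambda)v)$. Explicitly,
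\begin{equation}\label{coef}
a_\lambda(x \otimes \phi) = (-q)^{-|\lambda|}\,\ell(\pi(\varpi^\lambda)x)\,\phi(\varpi^{\lambda_n}f).
\end{equation}
Since $\phi$ has compact support,
\[
\nu(v) = \sup\{-\lambda_n \;|\; a_\lambda(v) \neq 0\}
\]
belongs to $\Z \cup \{-\infty\}$.

\subsection{Lattice model}\label{sec.lattice}

\begin{prop}\label{level}
For admissible $m \geq 0$, we have
\[
\pi_\psi^{K_{2m}} \cong \{v \in V \;|\; \nu(v) \leq m\}/\{v \in V \;|\; \nu(v) < m\}.
\]
\end{prop}
\begin{proof}
For $w \in W$, put $\phi_w = \omega(w)\phi_0$.
If $w = y+\eta$ with $y \in Y$ and $\eta \in Y^*$,
then $\phi_w$ is a multiple of the function $\psi_E(-2\pair{y,\cdot})$ restricted to $\eta + (Y^* \cap \Gamma)$.
Hence $\Sc(Y^*) = \bigoplus_{w \in W/\Gamma}\C\phi_w$, and $\omega(k)\phi_w = \phi_{kw}$ for $k \in K$.
If $kw \in w+\Gamma$, then
\[
\omega(k)\phi_w = \psi_E(\pair{w,kw-w})\phi_w = \psi_E(-\pair{kw,w})\phi_w.
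\]
Write $v \in V$ as $\sum_{w \in W/\Gamma}v_w$ with $v_w \in \pi \otimes \phi_w$, so that $\Pi(k)v_w = v_{kw}$.
Let $V_m \subset V$ be the subspace of those $v$ supported on $\varpi^{-m}\Gamma/\Gamma$.
Then $V = \bigcup_m V_m$, and \eqref{coef} shows that $\nu \leq m$ on $V_m$.

Let $m \geq 1$ be admissible, let $v \in V$, and put $w_m = \varpi^{-m}f$. We claim:
\begin{itemize}
\item[($*$)]
if $w = \varpi^{-m}(f+y)$ with $y \in Y \cap \Gamma$ and $v_w \neq 0$, then $w \in (U \cap K)w_m + \Gamma$.
\end{itemize}
A central element $t \in E^1 \cap (1+\pp^m)$ fixes $w$ modulo $\Gamma$, so it fixes $v_w$.
It acts trivially on $\pi$, and therefore
\[
1 = \psi_E(t\pair{w,w}) = \psi(\tfrac12(t-\overline{t})\pair{w,w}).
\]
Every $b \in \pp^m$ of trace zero occurs as $\frac12(t-\overline{t})$: take $t = \sqrt{1+b^2}+b$.
It follows that $\pair{w,w} \in \pp^{-m}$.
This says that $y_n = \pair{y,f}$ satisfies $y_n - \overline{y_n} \in \pp^m$.
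Changing $w$ modulo $\Gamma$, we may assume $y_n \in \oo_F$.
Then $y$ is the last column of an integral hermitian matrix, which proves ($*$).

The group $K$ contains $\bm(\GL_n(\oo))$ and an element exchanging $Y$ and $Y^*$.
So every $w \in \varpi^{-m}\Gamma \setminus \varpi^{1-m}\Gamma$ has a $K$-translate of the form $\varpi^{-m}(f+y)$.
By ($*$), those $w$ among them with $v_w \neq 0$ lie in the $K$-orbit of $w_m$ in $W/\Gamma$.
The stabilizer of $w_m + \Gamma$ is $S_m$, and it acts on $\phi_{w_m}$ by $\theta_m^{-1}$.
Writing $v_{w_m} = x_v \otimes \phi_{w_m}$, we conclude that $v \mapsto x_v$ induces $V_m/V_{m-1} \cong \pi^{S_m,\theta_m}$.
By Lemma \ref{lift}, the map
\[
r_m \colon V_m \to \pi_\psi^{K_{2m}}, \qquad v \mapsto \text{the image of } \pi(\bd(\varpi^{-m}))x_v,
\]
is surjective with kernel $V_{m-1}$.

Next let $v \in V_m$ and $\lambda = (\lambda',-m)$.
By \eqref{coef}, only the $v_w$ with $w \in w_m+Y+\Gamma$ contribute to $a_\lambda(v)$.
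By ($*$), these are the $(U \cap K)$-translates of $v_{w_m}$, and they contribute equally since $a_\lambda$ is $U$-invariant.
Hence, for a positive integer $C_m$,
\begin{equation}\label{top}
a_\lambda(v) = C_m(-q)^{-|\lambda|}\,\ell\big(\pi(\varpi^{(\lambda',0)})\pi(\bd(\varpi^{-m}))x_v\big).
\end{equation}
For $m = 0$, we have $V_0 = \pi^K \otimes \phi_0$.
Writing $v = x_v \otimes \phi_0$, we get a surjection $r_0$ by the same formula, and \eqref{top} is immediate.

For every admissible $m \geq 0$, Proposition \ref{detect} and \eqref{top} now give
\[
\ker r_m = \{v \in V_m \;|\; \nu(v) < m\}.
\]
Any $j > m$ is admissible as well, so $\nu = j$ on $V_j \setminus V_{j-1}$.
Therefore $V_m = \{v \in V \;|\; \nu(v) \leq m\}$, and the proposition follows.
\end{proof}

\subsection{Rankin--Selberg integrals}
Let $\Pi_U$ be the normalized Jacquet module, and put
\[
\NN = (\Pi_U)^{\GL_n(\oo)}, \qquad \A = \HH_{\GL_n} = R^{S_n}.
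\]
By (H1) we have $V \subset \NN \subset J(\Pi)$, compatibly with the actions of $\HH \subset \A \subset R$.
The functionals $a_\lambda$ are defined on $\NN$, where they vanish unless $\lambda_1 \geq \dots \geq \lambda_n$.
With $s_\lambda$ the Schur Laurent polynomial, put
\[
\LL(v) = \sum_{\lambda_1 \geq \dots \geq \lambda_n}\delta_B^{-1/2}(\varpi^\lambda)a_\lambda(v)s_\lambda(X)
\ \in \C[[X_1,\dots,X_n]][(X_1 \cdots X_n)^{-1}].
\]
By the Shintani--Casselman--Shalika formula \cite{CS}, this is the formal integral over $N_n \bs \GL_n$
of $\delta_Q^{-1/2}(\bm(a))\Lambda(\Pi(\bm(a))v)$ against the spherical $\psi_E^{-1}$-Whittaker function with Satake parameter $X$.
In particular, $\LL$ is $\A$-linear on $\NN$.
Finally, put
\[
\bP = \prod_{i=1}^n P_\pi(X_i), \qquad \Psi(v) = \bP\,\LL(v)/A.
\]

The lowest term of $s_\lambda$ in $X_n$ is $X_n^{\lambda_n}s_{(\lambda_1,\dots,\lambda_{n-1})}(X_1,\dots,X_{n-1})$,
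and $\bP/A$ is a unit of $\C[[X_1,\dots,X_n]]$.
So $\nu(v)$ is the order of the pole of $\Psi(v)$ along $X_n = 0$.
We write $\nu$ for this order too.
Proposition \ref{level} then reads
\begin{equation}\label{graded}
\pi_\psi^{K_{2m}} \cong
\frac{\{\Psi_0 \in \Psi(V) \;|\; \nu(\Psi_0) \leq m\}}{\{\Psi_0 \in \Psi(V) \;|\; \nu(\Psi_0) < m\}}
\qquad (m \text{ admissible}).
\end{equation}

We now quote the result through which the conductor enters.
Let $\tau$ be the unramified representation of $\GL_n$ with Satake parameter $t = (q^{-2s_1},\dots,q^{-2s_n})$, where $|t_i| = 1$.
It is generic, and we realize it in its $\psi_E^{-1}$-Whittaker model.
A section $\bff_s$ of $\Ind_Q^G(\tau|\det|^{s-1/2})$ then gives a scalar function on $G$, by evaluation at $1 \in \GL_n$.
Let $M^*$ be the intertwining operator to $\Ind_Q^G(\tau^\vee|\det|^{1/2-s})$,
normalized so that it preserves Jacquet's Whittaker integral.

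\begin{thm}[{\cite{BS}, \cite[Theorem 3.1, Corollary 1.1]{Mori}}]\label{RS}
For $v \in \Pi$, the integral
\[
I(v,\bff_s) = \int_{N \bs G}\Lambda(\Pi(g)v)\bff_s(g)\,dg
\]
converges for $\re(s) \gg 0$ and continues meromorphically.
Up to a nonzero constant factor independent of $v$, $s$ and $t$,
\[
I(v,M^*\bff_s) = \prod_{i=1}^n\gamma(s+s_i,\phi_\pi \otimes \chi,\psi_E) \cdot I(v,\bff_s).
\]
\end{thm}

\begin{rem}
This is the case of equal ranks in \cite{Mori}; the integral was also studied by Watanabe \cite{Wat}.
The characters in \cite{Mori} differ from ours by units,
which are absorbed by conjugating by $T \cap K$ and rescaling $Y^*$ by a unit.
Morimoto identifies the factor with Shahidi's,
which in turn is the Artin factor of $\phi_\pi$ (see \cite{KK} and \cite[Section 6]{GK}).
The same identification is used in \cite[Section 4.2]{At}.
\end{rem}

\begin{lem}\label{FE}
We have $\Psi(V) \subset \A$, and there is $\ep \in \C^\times$ such that
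\begin{equation}\label{fe}
\Psi(v;X^{-1}) = \ep\,(X_1 \cdots X_n)^c\,\Psi(v;X) \qquad (v \in V).
\end{equation}
\end{lem}
\begin{proof}
Let $x \in \pi$ be fixed by a principal congruence subgroup $C$.
By \eqref{iwahori}, $\ell(\pi(\varpi^\lambda)x) = (\ell \circ \av_C)(\pi(\varpi^\lambda)x)$ for dominant $\lambda$.
This is a matrix coefficient, so it obeys \eqref{tempered}.
Apply this to translates of vectors by $\varpi^{(-m,\dots,-m)}$, with $m \geq \nu(v)$, and use \eqref{coef}.
We find that $\delta_B^{-1/2}(\varpi^\lambda)a_\lambda(v)$ is bounded by $q^{-|\lambda|}$ times a polynomial in $\lambda$.
So for $|t_i| = 1$ and $0 < |\zeta| < q$, the series $\LL(v;\zeta t)$ converges.
The same is true of $\Psi(v;\zeta t)$, since $A(\zeta t) \neq 0$ for $|\zeta|<q$.

Let $\bff_{s,t}$ be the spherical section with value $1$ at the identity, and put $\zeta = q^{1-2s}$.
The Iwasawa decomposition gives $I(v,\bff_{s,t}) = \LL(v;\zeta t)$ for $\re(s) > 0$.
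By \cite[Theorem 5.4]{CS}, applied to $G$ and to $\GL_n$, the Whittaker integral of $\bff_{s,t}$ equals $A(\zeta t)$.
Hence
\[
M^*\bff_{s,t}/A(\zeta t) = \bff_{1-s,t^{-1}}/A(\zeta^{-1}t^{-1}).
\]
Theorem \ref{RS} and \eqref{gamma} now give \eqref{fe} at $X = \zeta t$ for $q^{-1} < |\zeta| < q$.
Comparing coefficients of $\zeta$ proves \eqref{fe} for each homogeneous component.
The degrees occurring in $\Psi(v)$ are bounded below, so by \eqref{fe} they are also bounded above.
Thus $\Psi(v)$ is a symmetric Laurent polynomial.
\end{proof}

\subsection{Projection to spherical vectors}
The following lemma is the heart of the proof.
It lifts the simplest Whittaker function to an Iwahori-fixed vector, and computes the spherical projections of its translates.

\begin{lem}\label{key}
The $\FF$-span of $\Psi(V)$ in $\Frac(R)$ is a line.
If $\Psi_0$ is a nonzero element of this line, then
\[
\Psi_0 \cdot \sum_{\sigma \in \WW}\sigma\Big(\frac{\varphi\,\bc\,\bP}{\Delta\,\Psi_0}\Big) \in \Psi(V)
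\qquad \text{for all } \varphi \in R.
\]
\end{lem}
\begin{proof}
View $\Pi$ as the space of $\pi$-valued Schwartz functions on $Y^*$, and separate the point $0$ from the orbit $\GL_n/P_n$ of $f$.
Taking $U$-coinvariants gives, up to unramified twists of the outer terms, an exact sequence
\[
0 \to \ind_{P_n}^{\GL_n}\MM \to \Pi_U \to \pi_U \to 0.
\]
By Lemma \ref{BZ}, the subrepresentation $\Sigma_0$ induced from $\MM_0$ has small quotient,
and $\Lambda$ identifies $\Sigma_0$ with $\ind_{N_n}^{\GL_n}\psi_E$.
The $s_\lambda$ form a basis of $\A$, so $\LL$ maps $\Sigma_0^{\GL_n(\oo)}$ isomorphically onto $\A$.
Let $v_1 \in \Sigma_0^{\GL_n(\oo)}$ be the preimage of $1$.
Then $\NN/\A v_1$ is torsion.

For $v \in \NN$, we thus have $hv = h'v_1$ with $h,h' \in \A$ and $h \neq 0$, and applying $\LL$ gives $h\LL(v) = h'$.
So $\LL(v) \in \Frac(R)$, and
\begin{equation}\label{rank1}
v = \LL(v)v_1 \quad \text{in the $\Frac(R)$-vector space } J(\Pi) \otimes_\HH \FF.
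\end{equation}
The vector $v_1$ is not torsion.
By (H1), some $v_0 \in V$ is not torsion either, and then $\LL(v_0) \neq 0$ by \eqref{rank1}.

Extend $\beta$ and $\Psi$ by $\FF$-linearity. We claim that
\[
\beta(\varphi v_0) = \Mac(\varphi)v_0 \quad \text{in } V \otimes_\HH \FF, \qquad \text{for all } \varphi \in \Frac(R).
\]
Let $\lambda$ be dominant.
By \eqref{iwahori}, the $I$-fixed vector corresponding to $X^{-\lambda}v_0$ is $\delta_B^{-1/2}(\varpi^\lambda)\av_I(\Pi(\varpi^\lambda)v_0)$.
So for $\varphi = X^{-\lambda}$ the claim is (H2).
The $\FF$-span of these monomials is a subring of the finite extension $\Frac(R)/\FF$.
It is therefore a field, and so it is all of $\Frac(R)$.
Both sides are $\FF$-linear in $\varphi$, and the claim follows.

Together with \eqref{rank1}, this gives $\beta(\varphi v_1) = \Mac(\varphi/\LL(v_0))v_0$.
Taking $\varphi = \LL(v)$ for $v \in V$, we obtain $v = \beta(v) \in \FF v_0$, which proves the first assertion.
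For $\varphi \in R$, the vector $\beta(\varphi v_1)$ lies in $V$.
Since $A/\LL(v_0) = \bP/\Psi(v_0)$, its image under $\Psi$ is $C_0$ times the expression in the lemma, with $\Psi_0 = \Psi(v_0)$.
That expression is unchanged when $\Psi_0$ is multiplied by an element of $\FF^\times$.
\end{proof}

\subsection{Proof of Theorem \ref{even} (2)}
Put
\[
D = \prod_{i=1}^n X_i^{-m_\pi}(1+X_i)^{2m_\pi-c}.
\]

\begin{prop}\label{upper}
The line spanned by $\Psi(V)$ is $\FF D$, and $\Psi(V) \subset \HH D$.
\end{prop}
\begin{proof}
The ring $R$ is free over the polynomial ring $\HH$.
Dividing a nonzero element of $\Psi(V)$ by the greatest common divisor of its coordinates,
we obtain $D_0 \in R$ with $R \cap \FF D_0 = \HH D_0$.
Then $\Psi(V) \subset \HH D_0$.
Elements of $\FF$ are $\WW$-invariant, so $D_0$ is symmetric and satisfies \eqref{fe}.
It remains to show that $D_0 \in \C^\times D$.

Put $\Theta = \bc\bP/(\Delta D_0)$.
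By Lemma \ref{key}, $\sum_\sigma \sigma(\varphi\Theta) \in \HH$ for all $\varphi \in R$.
Taking $R$-linear combinations, we get
\[
\sum_{\sigma \in \WW}\varphi(X,\sigma X)\,\Theta(\sigma X) \in R
\]
for every Laurent polynomial $\varphi(X,X')$ in two sets of variables. Choose
\[
\varphi(X,X') = \prod_i(1-X_iX_i')\prod_{i<j}\big(X_i+X_i^{-1}-X_j'-X_j'^{-1}\big).
\]
At $X' = \sigma X$, the second product vanishes unless the permutation underlying $\sigma$ is trivial.
The first product then vanishes unless $\sigma = 1$.
Hence $\varphi(X,X)\Theta \in R$.
Up to a unit, $\varphi(X,X) = \Delta\prod_i(1+X_i)\prod_{i<j}(1-X_i/X_j)$.
Therefore
\[
D_0 \quad \text{divides} \quad \prod_i(1+X_i)P_\pi(X_i)\prod_{i<j}(1-q^{-2}X_i/X_j).
\]

By \eqref{fe}, the set of prime divisors of $D_0$ is stable under $X \mapsto X^{-1}$.
By \eqref{roots}, the only prime factors of the product whose transforms still divide it are the simple factors $1+X_i$.
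As $D_0$ is symmetric, it is a constant multiple of $\prod_i X_i^{-a}(1+X_i)^b$ with $a \in \Z$ and $b \in \{0,1\}$.
Now \eqref{fe} forces $2a-b = c$, so $a = m_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even} (2)]
We may assume that $m$ is admissible.
The coefficient of $X_n^{-1}$ in $h_k$ is the $(k-1)$-st elementary symmetric function of the $X_i+X_i^{-1}$ with $i<n$.
A nonzero homogeneous polynomial in $n$ variables does not vanish at these $n$ functions.
So for $h \in \HH$, the order $\nu(h)$ is the total degree of $h$ in $h_1,\dots,h_n$.
Since $\nu(D) = m_\pi$, counting monomials of degree $m-m_\pi$ gives
\begin{equation}\label{count}
\dim\frac{\{\Psi_0 \in \HH D \;|\; \nu(\Psi_0) \leq m\}}{\{\Psi_0 \in \HH D \;|\; \nu(\Psi_0) < m\}} = d_\pi(m).
\end{equation}
By \eqref{graded} and Proposition \ref{upper}, $\pi_\psi^{K_{2m}}$ embeds in this quotient.
\end{proof}

\section{Existence}\label{sec.existence}
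One more application of Lemma \ref{key} produces the newform.

\begin{prop}\label{lower}
We have $\Psi(V) = \HH D$.
\end{prop}
\begin{proof}
By \eqref{roots}, $P_\pi(X)$ and $P_\pi(X^{-1})$ are coprime in $\C[X^{\pm1}]$.
Averaging a B\'ezout relation with its image under $X \mapsto X^{-1}$, we find $g \in \C[X^{\pm1}]$ such that
\[
g(X)P_\pi(X) + g(X^{-1})P_\pi(X^{-1}) = 1.
\]
Apply Lemma \ref{key} with $\Psi_0 = D$ and $\varphi = D\Delta\prod_i g(X_i)$.
It shows that $\Psi(V)$ contains
\[
D\sum_{\sigma \in \WW}\sigma\Big(\bc\prod_i g(X_i)P_\pi(X_i)\Big).
\]
Sum first over $S_n$.
The product is symmetric, so by (H2) this replaces $\bc$ by a positive constant.
The remaining sum over $\{\pm1\}^n$ is
\[
\prod_i\big(g(X_i)P_\pi(X_i) + g(X_i^{-1})P_\pi(X_i^{-1})\big) = 1.
\]
Hence $D \in \Psi(V)$.
Since $\Psi(V)$ is an $\HH$-module, Proposition \ref{upper} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even} (3)]
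By Proposition \ref{lower}, the quotients in \eqref{graded} and \eqref{count} coincide.
\end{proof}

\end{document}
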